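\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,dsfont}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\un}{\mathds{1}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Short proofs on graded twisting]{Poisson boundaries and invariant rings of graded twistings: short proofs}
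\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bichon, Neshveyev and Yamashita proved that the Poisson boundary of a graded twisting of a weakly amenable C$^*$-tensor category is the graded twisting of its Poisson boundary. We deduce this from one restriction lemma, applied to two subcategories of the crossed product. The proof uses neither strictification of the action nor amenability of the Poisson boundary. We also shorten the proof of their theorem on the invariants of quantum subgroups of $\SL_{-1}(2)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\CC$ be a rigid C$^*$-tensor category graded by a group $\Gamma$, and let $\alpha$ be an action of $\Gamma$ on $\CC$ preserving the degrees. The graded twisting $\CC^{t,\alpha}$ is the diagonal part of the crossed product $\CC\rtimes\Gamma$~\cite{BNY16}. Bichon, Neshveyev and Yamashita~\cite[Theorem~5.5]{BNY18} showed that if $\CC$ is weakly amenable, then the Poisson boundaries satisfy
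$$
\PP(\CC^{t,\alpha})\simeq\PP(\CC)^{t,\alpha}.
$$
Our main goal is a simpler proof of this theorem in its full generality. It rests on the remark that $\CC$ and $\CC^{t,\alpha}$ sit in $\CC\rtimes\Gamma$ in the same way: the simple objects of either one form a transversal for the left action of $\Gamma$ on the simple objects of the crossed product. We also treat the other result announced in the abstract of~\cite{BNY18}, on invariant rings of quantum planes. The paper is organized as follows.

\smallskip

Section~\ref{sec:prelim} recalls the definitions needed to state the two theorems.

\smallskip

Section~\ref{sec:poisson} deals with Poisson boundaries. The proof in~\cite{BNY18} first strictifies the action, and then checks by computation that an explicit functor is monoidal and respects harmonicity. It also needs amenability of $\Gamma$, which it derives from the amenability theorem for Poisson boundaries~\cite{NY17} and a Kesten type criterion~\cite{HI98}. The alternative route in~\cite[Remark~5.8]{BNY18} assumes that $\Gamma$ is abelian and relies on the universal property of the boundary. Here the functor is an extension from one transversal followed by a restriction to the other, and its properties come from Lemma~\ref{lem:restriction}. Amenability of $\Gamma$ is obtained by pushing forward a mean.

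\smallskip

Section~\ref{sec:invariants}, which is independent of Section~\ref{sec:poisson}, deals with invariant rings. The gain here is confined to one step, namely, that a nonclassical quantum subgroup of $\SL_{-1}(2)$ contains $\{\pm1\}$. In~\cite{BNY18} this goes through exact sequences of Hopf algebras and the faithful flatness theorem of~\cite{AG03}. It also follows, with no flatness assumption, from the recent classification of quotients of graded quasi-Hopf algebras by Calder\'on and Galindo~\cite{CG26}. We give a direct proof of three lines.

\smallskip

No statement proved in~\cite{BNY18} is used in our proofs. Numbered references to that paper follow its arXiv version of June 2017.

\section{Preliminaries}\label{sec:prelim}

Rigid C$^*$-tensor categories are assumed to have simple unit, finite direct sums and subobjects, and a countable set $\Irr$ of classes of simple objects. Identity morphisms are written $\iota$. As Mac Lane's coherence theorem allows, we suppress associativity and unit constraints.

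\subsection{Poisson boundaries}\label{ssec:boundary}

We follow~\cite{NY17}. Let $\A$ be a rigid C$^*$-tensor category. The C$^*$-tensor category $\hat\A$ has the same objects as $\A$, and $\hat\A(U,V)$ consists of the bounded families $\eta_X\colon X\otimes U\to X\otimes V$ that are natural in $X\in\A$. Such a family can be prescribed freely on representatives of $\Irr(\A)$. Composition and involution are pointwise, and the tensor product is determined by
$$
(\eta\otimes\iota_W)_X=\eta_X\otimes\iota_W,\qquad(\iota_W\otimes\eta)_X=\eta_{X\otimes W}.
$$
We view $\A$ as a subcategory of $\hat\A$ via $T\mapsto(\iota_X\otimes T)_X$.

For a nonzero object $Y$, the normalized partial trace defines an operator on $\hat\A(U,V)$ by $P_Y(\eta)_X=(\tr_Y\otimes\iota)(\eta_{Y\otimes X})$. It depends only on the class of $Y$, and multiplicativity of the trace gives
\begin{equation}\label{eq:PP}
P_{Y\otimes Z}=P_ZP_Y.
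\end{equation}
A morphism $\eta$ is \emph{absolutely harmonic} if $P_Y(\eta)=\eta$ for all simple $Y$.

On $\hat\A(\un,\un)=\ell^\infty(\Irr(\A))$ we get the Markov operators
$$
(P_sf)(r)=\sum_t m^t_{sr}\frac{d(t)}{d(s)d(r)}f(t)\qquad(s,r\in\Irr(\A)),
$$
where $m^t_{sr}$ is the multiplicity of $t$ in $s\otimes r$ and $d$ is the intrinsic dimension. The category $\A$ is \emph{weakly amenable} if $\ell^\infty(\Irr(\A))$ has an \emph{invariant mean}, that is, a state $m$ with $mP_s=m$ for all~$s$.

For weakly amenable $\A$, the Poisson boundary $\A\to\PP(\A)$ with respect to any ergodic measure has the following description~\cite{NY17}, which may serve as its definition here. The morphisms between objects of $\A$ are the absolutely harmonic ones. For every $U$ they form an operator system in $\hat\A(U,U)$, and their composition $\cdot$ is the product making this operator system a C$^*$-algebra with the given matrix order. Such a product is unique, as a unital complete order isomorphism of C$^*$-algebras is multiplicative. Morphisms between different objects are composed inside the endomorphisms of a direct sum, and $\nu\otimes\eta=(\nu\otimes\iota)\cdot(\iota\otimes\eta)$. Finally, one adjoins subobjects.

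\subsection{Graded twisting of categories}\label{ssec:cat}

Fix a rigid C$^*$-tensor category $\CC$ graded by a group $\Gamma$. This means that we have a surjection $\deg\colon\Irr(\CC)\to\Gamma$ with $\deg t=\deg s\,\deg r$ whenever $m^t_{sr}\ne0$. Write $\CC_g$ for the objects of degree $g$. Fix also a weak action $\alpha$ of $\Gamma$ by unitary monoidal autoequivalences $(\alpha^g,\alpha^g_2)$ preserving every $\CC_h$. We do not assume that it is strict.

The objects of the crossed product $\DD=\CC\rtimes\Gamma$~\cite{Tam01} are finite direct sums of objects $X\boxtimes g$, with $X\in\CC$ and $g\in\Gamma$. The morphisms are $\DD(X\boxtimes g,Y\boxtimes h)=\delta_{g,h}\,\CC(X,Y)\boxtimes\iota_g$, and
$$
(X\boxtimes g)\otimes(Y\boxtimes h)=(X\otimes\alpha^g(Y))\boxtimes gh,
$$
with the same formula for morphisms. Identify $X$ with $X\boxtimes e$ and put $u_g=\un\boxtimes g$. There are canonical unitary identifications
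$$
u_g\otimes u_h=u_{gh},\qquad X\otimes u_g=X\boxtimes g,\qquad u_g\otimes X=\alpha^g(X)\boxtimes g.
$$
Under the last one $\iota_{u_g}\otimes T$ becomes $\alpha^g(T)\boxtimes\iota$, and the associator $(u_g\otimes X)\otimes U\to u_g\otimes(X\otimes U)$ becomes $\alpha^g_2\boxtimes\iota$. The \emph{graded twisting} $\CC^{t,\alpha}$ is the full rigid tensor subcategory of $\DD$ formed by direct sums of the objects $X\boxtimes g$ with $X\in\CC_g$.

The grading passes to $\hat\CC$, and so does the action, by transport of structure:
\begin{equation}\label{eq:action}
\alpha^g(\xi)_{\alpha^g(X)}=(\alpha^g_2)^{-1}\,\alpha^g(\xi_X)\,\alpha^g_2\qquad(\xi\in\hat\CC(U,V)).
\end{equation}
Both pass in the same way to $\PP(\CC)$ when $\CC$ is weakly amenable. Thus $\hat\CC\rtimes\Gamma$, ${\hat\CC\,}^{t,\alpha}$ and $\PP(\CC)^{t,\alpha}$ are defined. A morphism of $\hat\CC\rtimes\Gamma$ is called absolutely harmonic if its components in $\hat\CC$ are.

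\subsection{Graded twisting of Hopf algebras}

Let $K$ be an algebraically closed field of characteristic zero. A $\Gamma$-grading of a Hopf algebra $A$ over $K$ is an algebra grading $A=\bigoplus_gA_g$ by nonzero subcoalgebras. Then $S(A_g)\subset A_{g^{-1}}$, and $p(a)=\eps(a)g$ for $a\in A_g$ defines a Hopf algebra map $p\colon A\to K\Gamma$. If $\alpha$ is an action of $\Gamma$ by graded Hopf algebra automorphisms, then $A^{t,\alpha}$ is the coalgebra $A$ with the product and antipode
$$
a*b=a\alpha_g(b),\qquad S^{t}(a)=\alpha_{g^{-1}}S(a)\qquad(a\in A_g,\ b\in A).
$$
This is the Hopf algebra of~\cite{BNY16}, written as a twist in the sense of Zhang~\cite{Zha96}.

A nonzero subcoalgebra $C$ of a Hopf algebra contains an element $c$ with $\eps(c)=1$. Hence
\begin{equation}\label{eq:unit}
1=S(c_{(1)})c_{(2)}\in S(C)C.
\end{equation}

\section{Poisson boundaries}\label{sec:poisson}

We keep the setting of Subsection~\ref{ssec:cat}.

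\subsection{Invariant means}

The first lemma ensures that $\PP(\CC^{t,\alpha})$ is defined. The averaging in the second half of its proof comes from~\cite[Proposition~5.2]{BNY18}.

\begin{lemma}\label{lem:mean}
If $\CC$ is weakly amenable, then $\Gamma$ is amenable and $\CC^{t,\alpha}$ is weakly amenable.
\end{lemma}

\begin{proof}
Let $m$ be an invariant mean for $\CC$, and let $s\in\Irr(\CC)$ have degree $k$. For $\phi\in\ell^\infty(\Gamma)$ we have $P_s(\phi\circ\deg)=\phi(k\,\cdot)\circ\deg$. Since $\deg$ is surjective, $m_\Gamma(\phi)=m(\phi\circ\deg)$ is a left invariant mean on $\Gamma$.

Identify $\Irr(\CC^{t,\alpha})$ with $\Irr(\CC)$ and put $f^g(r)=f(\alpha^g(r))$. The Markov operator of $\CC^{t,\alpha}$ associated with $s$ is $P^t_sf=(P_sf)^k$. As $\alpha$ preserves multiplicities and dimensions,
$$
(P^t_sf)^g=(P_sf)^{kg}=P_{s'}(f^{kg}),\qquad\text{where}\ \ s'=\alpha^{(kg)^{-1}}(s).
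$$
Thus $m((P^t_sf)^g)=m(f^{kg})$, and $f\mapsto m_\Gamma(g\mapsto m(f^g))$ is an invariant mean for $\CC^{t,\alpha}$.
\end{proof}

\subsection{Restriction to a transversal}

\begin{definition}
A full rigid tensor subcategory $\BB\subset\DD$, closed under direct sums and subobjects, is a \emph{transversal} if $(g,X)\mapsto u_g\otimes X$ is a bijection $\Gamma\times\Irr(\BB)\to\Irr(\DD)$.
\end{definition}

For fusion categories this is an exact factorization in the sense of Gelaki~\cite{Gel17}. Both $\CC$ and $\CC^{t,\alpha}$ are transversals. Indeed, for simple $Z\in\CC$ the object $u_{g^{-1}}\otimes(Z\boxtimes h)=\alpha^{g^{-1}}(Z)\boxtimes g^{-1}h$ lies in $\CC$ exactly when $g=h$, and in $\CC^{t,\alpha}$ exactly when $g^{-1}h=\deg Z$.

Let $\EE\subset\hat\DD$ have all the objects of $\DD$, and as morphisms those $\eta$ for which
\begin{equation}\label{eq:invariant}
\eta_{u_g\otimes X}=\iota_{u_g}\otimes\eta_X\qquad\text{for all}\ \ g\in\Gamma,\ X\in\DD.
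\end{equation}
Invariance conditions of this kind appear in~\cite[Section~3]{MN17}. The condition is preserved by composition, involution and tensoring with $\iota_W$ on either side, so $\EE$ is a C$^*$-tensor category containing~$\DD$. By~\eqref{eq:invariant}, a morphism of $\EE$ is determined by its values on any transversal.

\begin{lemma}\label{lem:restriction}
Let $\BB\subset\DD$ be a transversal. Then $\eta\mapsto\eta|_\BB=(\eta_X)_{X\in\BB}$ is an isomorphism of C$^*$-tensor categories from the full subcategory of $\EE$ on the objects of $\BB$ onto $\hat\BB$. A morphism $\eta$ of this subcategory is absolutely harmonic for $\DD$ if and only if $\eta|_\BB$ is absolutely harmonic for $\BB$.
\end{lemma}

\begin{proof}
Restriction is injective and preserves all the operations. Given $\xi\in\hat\BB(U,V)$, the formula $\eta_{u_g\otimes X}=\iota_{u_g}\otimes\xi_X$, for $g\in\Gamma$ and $X\in\Irr(\BB)$, defines an element of $\hat\DD(U,V)$ extending $\xi$. It satisfies~\eqref{eq:invariant} because $u_h\otimes u_g=u_{hg}$. This proves the first assertion.

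The partial traces of $\BB$ are those of $\DD$, so restriction preserves absolute harmonicity. Conversely, assume that $\eta|_\BB$ is absolutely harmonic. Since $u_g$ is invertible, $T\mapsto\iota_{u_g}\otimes T$ is bijective on morphisms, with inverse $\tr_{u_g}\otimes\iota$. Hence $\theta_{u_g\otimes X}=\iota_{u_g}\otimes P_{u_g}(\theta)_X$ for every morphism $\theta$ of $\hat\DD$, and~\eqref{eq:invariant} says that $P_{u_g}\eta=\eta$. Take a simple $Z\in\DD$ and $g\in\Gamma$, and write the simple object $Z\otimes u_g$ as $u_h\otimes Y$ with $Y\in\BB$. By~\eqref{eq:PP}, $P_{u_g}P_Z\eta=P_YP_{u_h}\eta=P_Y\eta$. Therefore, for $X\in\BB$,
$$
P_Z(\eta)_{u_g\otimes X}=\iota_{u_g}\otimes P_Y(\eta)_X=\iota_{u_g}\otimes\eta_X=\eta_{u_g\otimes X}.
$$
The objects $u_g\otimes X$ exhaust $\Irr(\DD)$, so $P_Z\eta=\eta$.
\end{proof}

\subsection{The boundary of a graded twisting}

We now apply the lemma to each of the two transversals. For a strict action, the functor in the next theorem is the one of~\cite[(5.1)]{BNY18}.

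\begin{theorem}[{\cite[Theorem~5.5]{BNY18}}]\label{thm:poisson}
The formula
$$
F(\xi\boxtimes\iota_g)_{X\boxtimes h}=\alpha^h(\xi)_X\boxtimes\iota\qquad(X\in\CC_h)
$$
defines an isomorphism of C$^*$-tensor categories $F\colon{\hat\CC\,}^{t,\alpha}\to\widehat{\CC^{t,\alpha}}$, equal to the identity on $\CC^{t,\alpha}$. A morphism is absolutely harmonic if and only if its image under $F$ is. If $\CC$ is weakly amenable, then so is $\CC^{t,\alpha}$, and $F$ identifies $\CC^{t,\alpha}\to\PP(\CC)^{t,\alpha}$ with the Poisson boundary $\CC^{t,\alpha}\to\PP(\CC^{t,\alpha})$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:restriction} for $\BB=\CC$, every $\xi\in\hat\CC(U,V)$ has a unique extension $\tilde\xi\in\EE(U,V)$. For $Y\in\CC$ we have $\tilde\xi_{u_h\otimes Y}=\iota_{u_h}\otimes\xi_Y$. In view of~\eqref{eq:action}, this reads
\begin{equation}\label{eq:extension}
\tilde\xi_{X\otimes u_h}=\alpha^h(\xi)_X\otimes\iota_{u_h}
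\end{equation}
for $X=\alpha^h(Y)$, and hence for all $X\in\CC$; the factors $\alpha_2^h$ in~\eqref{eq:action} are precisely the suppressed associators. So the following two morphisms of $\EE$ agree on $\CC$ and are therefore equal:
\begin{equation}\label{eq:commutation}
\iota_{u_h}\otimes\tilde\xi=\widetilde{\alpha^h(\xi)}\otimes\iota_{u_h}.
\end{equation}

Define $\Phi\colon\hat\CC\rtimes\Gamma\to\EE$ to be the identity on objects, with $\Phi(\xi\boxtimes\iota_g)=\tilde\xi\otimes\iota_{u_g}$. This unitary functor is the identity on $\DD$. It preserves tensor products, because $\xi\mapsto\tilde\xi$ does and~\eqref{eq:commutation} is the commutation rule of the crossed product. It is bijective on morphisms, because $u_g$ is invertible and $\hat\DD(U\boxtimes g,V\boxtimes h)=0$ for $g\ne h$. By Lemma~\ref{lem:restriction} and the identity $P_Z(\tilde\xi\otimes\iota)=P_Z(\tilde\xi)\otimes\iota$, the morphism $\xi$ is absolutely harmonic if and only if $\Phi(\xi\boxtimes\iota_g)$ is.

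Now restrict $\Phi$ to the objects of $\CC^{t,\alpha}$ and compose it with the isomorphism of Lemma~\ref{lem:restriction} for $\BB=\CC^{t,\alpha}$. By~\eqref{eq:extension} the composition is $F$, and the first two assertions follow.

If $\CC$ is weakly amenable, then so is $\CC^{t,\alpha}$ by Lemma~\ref{lem:mean}. On endomorphism algebras $F$ is a $*$-isomorphism matching the operator systems of absolutely harmonic elements. It therefore preserves their product $\cdot$, and with it the composition and tensor product described in Subsection~\ref{ssec:boundary}. Adjoining subobjects finishes the proof.
\end{proof}

\begin{remark}
The maps $\xi\mapsto\tilde\xi\otimes\iota_{u_g}$ are those used in~\cite[Proposition~5.7]{BNY18} to compute the boundary of the crossed product. What we add is that a single lemma describes both these maps and the restriction to $\CC^{t,\alpha}$, so that nothing has to be computed in the twisted category.
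\end{remark}

\section{Invariant rings of quantum planes}\label{sec:invariants}

\subsection{Quotients of graded Hopf algebras}

The statement of the next lemma, like that of Remark~\ref{rem:simple}, is contained in the results of~\cite{CG26}.

\begin{lemma}\label{lem:dichotomy}
Let $B=B_0\oplus B_1$ be a $\Z/2\Z$-graded Hopf algebra and $f\colon B\to L$ a surjective Hopf algebra map. Then $\ker f$ is graded or $L=f(B_0)$.
\end{lemma}

\begin{proof}
The intersection $C=f(B_0)\cap f(B_1)$ is a subcoalgebra and a left ideal of $L$. If $C=0$, then $\ker f$ is graded. Otherwise $1\in C$ by~\eqref{eq:unit}, so $L=C\subset f(B_0)$.
\end{proof}

The second lemma combines Proposition~2.1 and Lemma~2.5 of~\cite{BNY18}, with the same idea of proof.

\begin{lemma}\label{lem:ideal}
If $A$ is commutative, then a graded Hopf ideal $J$ of $A^{t,\alpha}$ is an $\alpha$-stable Hopf ideal of~$A$.
\end{lemma}

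\begin{proof}
We have $J_gA=J_g*A\subset J$, so $J$ is an ideal of $A$. By~\eqref{eq:unit},
$$
\alpha_g(J)\subset A_{g^{-1}}A_g\,\alpha_g(J)=A_{g^{-1}}(A_g*J)\subset J.
$$
The coalgebra structure is unchanged by twisting, and $S(J_g)=\alpha_gS^t(J_g)\subset J$.
\end{proof}

\begin{remark}\label{rem:simple}
Although we do not need it, Lemma~\ref{lem:dichotomy} holds for every simple group $\Gamma$. Put $L_g=f(B_g)$. Since $S(L_g)\subset L_{g^{-1}}$ and $1\in L_{g^{-1}}L_g$, the set $N=\{g\mid 1\in L_g\}$ is a normal subgroup. If $\ker f$ is not graded, some subcoalgebra $L_g\cap(L_{h_1}+\dots+L_{h_n})$ with all $h_i\ne g$ is nonzero, so $1\in\sum_iL_{g^{-1}h_i}$ by~\eqref{eq:unit}. If no $g^{-1}h_i$ were in $N$, we could choose functionals $\phi_i$ on $L$ with $\phi_i(1)=1$ and $\phi_i(L_{g^{-1}h_i})=0$. Their convolution product would vanish on the sum and take the value $1$ at $1$, which is absurd. Hence $N=\Gamma$, and $L_k\subset L_kL_{k^{-1}}\subset L_e$ for all $k$. Together with Lemma~\ref{lem:ideal} this gives~\cite[Theorem~2.6]{BNY18}.
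\end{remark}

\subsection{Quantum planes}

Fix $q\in K^\times$, and let $\Gamma=\langle g\rangle$ be cyclic of the same order as $q$. Let $A=\Pol(\GL(2))$, with matrix coordinates $a,b,c,d$, and let $R=K[x,y]$, with the coaction
$$
\rho(x)=a\otimes x+b\otimes y,\qquad\rho(y)=c\otimes x+d\otimes y.
$$
Give $a,b,c,d,x,y$ the degree $g$. Then $p\colon A\to K\Gamma$ is the restriction to a group $\hat\Gamma$ of scalar matrices. Let $\Gamma$ act on $A$ and $R$ by
$$
\alpha_g(a,b,c,d)=(a,q^{-1}b,qc,d),\qquad\beta_g(x,y)=(x,qy).
$$
The first action comes from conjugation by $\diag(1,q)$. A closed subgroup of $\GL(2)$ is \emph{$q$-admissible} if it contains $\hat\Gamma$ and is normalized by this matrix.

The Hopf algebra $\Pol(\GL_{q^{-1},q}(2))$ is generated by $a,b,c,d$ and the inverse of $\delta=ad-q^{-1}bc$, with the matrix coproduct and the relations
$$
ba=qab,\quad dc=qcd,\quad ca=q^{-1}ac,\quad db=q^{-1}bd,\quad cb=q^{-2}bc,\quad da=ad.
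$$
These relations hold for the product $*$, and $\delta$ becomes the usual determinant. Comparing ordered monomials identifies this Hopf algebra with $A^{t,\alpha}$; see~\cite[Example~4.11]{BNY16}. Likewise the quantum plane $K_{q^{-1}}[x,y]$, in which $yx=q^{-1}xy$, is $R$ with the product $r*s=r\beta_h(s)$ for $r\in R_h$. Since $\rho\beta_g=(\alpha_g\otimes\beta_g)\rho$ and $\rho(R_h)\subset A_h\otimes R_h$, the map $\rho$ is multiplicative for the twisted products. So the standard coaction on the quantum plane is the same linear map $\rho$.

A quantum subgroup $G\subset\GL_{q^{-1},q}(2)$ is given by a Hopf ideal $J$ of $A^{t,\alpha}$. It \emph{contains} $\hat\Gamma$ if $J\subset\ker p$, and it is \emph{nonclassical} if $A^{t,\alpha}/J$ is noncommutative. For $q=-1$ we have $\hat\Gamma=\{\pm1\}$, and $\SL_{-1}(2)$ is defined by $\delta=1$.

\begin{theorem}[{\cite[Theorem~3.9 and Corollary~3.11]{BNY18}}]
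Let $G\subset\GL_{q^{-1},q}(2)$ be a quantum subgroup.
\begin{enumerate}
\item[(i)] If $G$ contains $\hat\Gamma$, then $K_{q^{-1}}[x,y]^G\simeq K[x,y]^{G'}$ as algebras for a $q$-admissible subgroup $G'\subset\GL(2)$.
\item[(ii)] If $q=-1$ and $G\subset\SL_{-1}(2)$ is nonclassical or contains $\{\pm1\}$, then the same conclusion holds with $G'\subset\SL(2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $J\subset\ker p$ be the ideal of $G$. For $z=\sum_hz_h\in J$ we have
$$
\sum_hh\otimes z_h=(p\otimes\iota)\Delta(z)\in K\Gamma\otimes J,
$$
so $J$ is graded. By Lemma~\ref{lem:ideal}, and since affine group schemes are reduced in characteristic zero, $J$ is also the ideal of a $q$-admissible subgroup $G'$. Both invariant rings are then the subspace
$$
\{r\in R\mid\rho(r)-1\otimes r\in J\otimes R\}.
$$
Applying $p\otimes\iota$ shows that this subspace lies in $R_e$, where the two products coincide.

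(ii) The subalgebra $(A^{t,\alpha})_e=A_e$ is commutative. So if $G$ is nonclassical, Lemma~\ref{lem:dichotomy} shows that $J$ is graded. As $\eps(J)=0$, this gives $J\subset\ker p$. Thus (i) applies in both cases, and $G'\subset\SL(2)$ because $\delta-1\in J$.
\end{proof}

\begin{remark}
An analogue of (ii) is stated without proof in~\cite[Theorem~3.13]{BNY18}, with the two planes replaced by the algebra $W_2$ with relation $yx+xy=1$ and the Weyl algebra $A_1$. The above argument does not extend to it, since $\beta_g$ is not an automorphism of $A_1$. In fact that statement needs a correction. The ring $W_2^{\{\pm1\}}$ contains the polynomial algebra $K[x^2,y^2]$. It cannot embed into $A_1$, where the centralizer of a nonscalar element $z$ is a finitely generated $K[z]$-module~\cite[Section~4]{Dix68}.
\end{remark}

\end{document}
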